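# Components of invariant subgroups under an arbitrary coprime action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavell's local-to-global theorem describes the components of an $AC_G(a)$-invariant subgroup of a finite group $G$, where $A$ is elementary abelian, acts coprimely, and $1\ne a\in A$. We treat every coprime operator group $A$ and assume only $AC_G(A)$-invariance. We prove that $G$ has a unique maximal $AC_G(A)$-invariant semisimple subgroup, and we identify it from the action of $A$ on chief factors. Every component $K$ of an $AC_G(A)$-invariant subgroup is a component of $C_G(C_A(K))$. We also bound the relevant Fitting heights, optimally for abelian operator groups.

## 1. Introduction

Groups are finite, apart from some general linear groups in Section 3. Let $A$ act on $G$ with $(|A|,|G|)=1$. We abbreviate "$AC_G(A)$-invariant" to "$AC$-invariant".

Write $\operatorname{sol}(X)$ for the solvable radical, $X^\infty$ for the last term of the derived series, $F_k(X)$ for the $k$th Fitting subgroup (with $F_0=1$), and $h(X)$ for the Fitting height. Let $\ell(A)$ be the number of prime factors of $|A|$, counted with multiplicity.

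A group is *semisimple* if it is the product of its components. A *sol-component* is a perfect subnormal subgroup $K$ with $K/\operatorname{sol}(K)$ simple. An *$A$-component*, or an *$(A,\mathrm{sol})$-component*, is the product of an $A$-orbit of components, or of sol-components. For a sol-component $K$ of an $A$-invariant subgroup, put
$$D_K=\{a\in N_A(K): a\text{ centralizes }K/\operatorname{sol}(K)\}.$$
If $K$ is quasisimple, then $D_K=C_A(K)$.

### Previous results

**Theorem (Flavell [F1, Theorem 9.1]).** *Let $A$ be elementary abelian, let $1\neq a\in A$, and let $K$ be an $A$-component of an $AC_G(a)$-invariant subgroup $H$.*

* (a) *$K$ lies in a unique $(A,\mathrm{sol})$-component $\widetilde K$ of $G$.*
* (b) *If $[K,a]=1$, then $K=E(C_{\widetilde K}(a))$.*
* (c) *If $[K,a]\ne1$, then $K=\widetilde K$.*
* (d) *If $E(\widetilde K)=1$, then $[K,a]=1$ and $\widetilde K=KF(\widetilde K)$.*
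* (e) *$\widetilde K$ commutes with every other $(A,\mathrm{sol})$-component $L$ satisfying $L=[L,a]$.*

For elementary abelian $A$, Flavell also proved the following.

* Part (a) holds for $AC$-invariant $H$ [F1, Lemma 8.1].
* An $(A,\mathrm{sol})$-component $K=[K,a]$ of an $AC_G(a)$-invariant subgroup is an $(A,\mathrm{sol})$-component of $G$ [F2, Theorem 7.5(a)].
* $G$ has a unique maximal $AC$-invariant $\mathcal P$-subgroup when $\mathcal P$ is closed under subgroups, quotients and extensions [F2, Theorem 5.2]. This extends work of McBride. It does not cover semisimplicity.

These results are used in [F3], and they are the strongest that I know.

### New results

Call a group $X$ on which $A$ acts **rigid** (or $A$-rigid) if $C_V(A)=1$ for every chief factor $V$ of $XA$ that lies in $\operatorname{sol}(X)$ and is not centralized by $X$.

**Theorem 1.** *Let any group $A$ act coprimely on $G$.*

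1. *$G$ has a unique maximal $AC$-invariant semisimple subgroup $\Lambda$.*
2. *Each rigid $(A,\mathrm{sol})$-component $X$ has a unique maximal $A$-invariant semisimple subgroup $\Lambda_X$, and $X=\Lambda_X\operatorname{sol}(X)$. The group $\Lambda$ is the central product of the $\Lambda_X$.*
3. *Let $K$ be a component of an $AC$-invariant subgroup. Then $K$ lies in a unique $(A,\mathrm{sol})$-component $X$ of $G$. This $X$ is rigid, $K\le\Lambda_X$, and $K$ is a component of $C_G(C_A(K))$.*
4. *If $K$ is a sol-component of an $AC$-invariant subgroup and $D_K=1$, then $K$ is a sol-component of $G$.*

*Now let $Y$ be a sol-component of a rigid $(A,\mathrm{sol})$-component, and put $D=D_Y$.*

5. *$J=C_Y(D)^\infty$ is a component of $\Lambda$, and $Y=JF_{2\ell(D)+1}(Y)$. If $D$ is abelian, then $Y=JF_{\ell(D)}(Y)$.*
6. *$Y$ commutes with every other sol-component $Y_1$ of $G$ satisfying $D\cap D_{Y_1}=1$.*

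Thus an $(A,\mathrm{sol})$-component contains a component of some $AC$-invariant subgroup if and only if it is rigid. We also extend [F1, Theorem 10.1(d)].

**Corollary 2.** *Two $A$-components of $AC$-invariant subgroups fail to commute if and only if they lie in the same $(A,\mathrm{sol})$-component of $G$. In particular, failure to commute is an equivalence relation on such $A$-components.*

Flavell's theorem and [F2, Theorem 7.5(a)] follow from the case of Theorem 1 in which the operator group has prime order. The bound $\ell(D)$ in (5) is best possible. Both points are checked in Section 9.

The classification of finite simple groups is used only for simple sections of $G$. As in [F1], one may instead assume that $G$ is a $K$-group.

## 2. Quoted facts and conventions

We may assume that $G$ is nonsolvable. By the Feit–Thompson theorem, all our operator groups then have odd order and are solvable.

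Call $X$ *layered* if it is perfect and $X/\operatorname{sol}(X)$ is semisimple. Equivalently, $X$ is the product of its sol-components. The sol-components of any group $X$ correspond bijectively to the components of $X/\operatorname{sol}(X)$. They normalize each other and are normalized by $\operatorname{sol}(X)$. In particular, $(K\operatorname{sol}(X))^\infty=K$ for any product $K$ of them [F1, §2].

We use the following standard facts about coprime action; see [KS] and [F1, §3].

* **(C1)** Fixed points in an $A$-invariant quotient are images of fixed points.
* **(C2)** If $XA$ acts on a set with $X$ transitive, then $A$ has a fixed point, and $C_X(A)$ is transitive on the fixed points (Glauberman).
* **(C3)** If instead $A$ is transitive, then $X$ acts trivially.
* **(C4)** If $A$ permutes the factors of $X=X_1\times\dots\times X_n$, then $C_X(A)$ projects onto $C_{X_1}(N_A(X_1))$. The projection is injective if $A$ is transitive on the factors.

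If $K$ is perfect, then $[N,K,K]=1$ implies $[N,K]=1$, by the Three Subgroups Lemma. Hence a perfect group that centralizes all factors of an invariant series acts trivially. We use this and (C1) without further mention.

Let $L$ be nonabelian simple, and let $B\le\operatorname{Aut}(L)$ have order $e$ coprime to $|L|$.

**(S1)** [GLS, Theorems 2.2.7, 2.5.12, 4.9.1, 7.1.2]. The group $\operatorname{Out}(L)$ is solvable. If $e>1$, then $L={}^d\Sigma(q^e)$ is of Lie type, $B$ is cyclic and conjugate to a group of field automorphisms, and $C_L(B)={}^d\Sigma(q)$. One of the following holds:

* $C_L(B)$ is almost simple, with simple derived group;
* $C_L(B)$ is solvable and nonabelian, and $L$ is $L_2(2^e)$, $L_2(3^e)$, $U_3(2^e)$ or $Sz(2^e)$. In these cases $\operatorname{Out}(L)$ is $C_e$, $C_2\times C_e$, $S_3\times C_e$ or $C_e$, respectively.

If $B_0<B$, then $C_L(B_0)$ is simple and $B/B_0$ acts faithfully on it.

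Following [F1], put $C_L^*(B)=C_L(B)$ if this group is solvable, and $C_L^*(B)=C_L(B)'$ otherwise. It is always nonabelian.

**(S2)** [BGL], [F1, Theorem 4.1(d)]. If $e$ is prime and $M$ is $B$-invariant with $C_L(B)<M<L$, then $M$ is solvable and $L$ is $L_2(2^e)$ or $Sz(2^e)$.

**(S3)** [F1, Lemma 4.3]. If $e$ is prime and $p$ is any prime, then $L$ has a $B$-invariant subgroup of prime order $t\notin\{2,p\}$ that is not centralized by $B$ and is inverted by an element of $C^*_L(B)$.

We need two further theorems.

**Gluck [Gl].** For a permutation group of odd order, some subset of the domain has trivial setwise stabilizer.

**Turull [T].** If a solvable group $D$ acts coprimely on a solvable group $N$, then $h(N)\le2\ell(D)+h(C_N(D))$.

Throughout, $\mathbb F$ is the algebraic closure of a field of prime order $p$, where $p$ does not divide the order of the operator group. Modules are finite-dimensional over $\mathbb F$ or a finite subfield. We extend scalars to $\mathbb F$ when convenient. This preserves complete reducibility and the dimensions of fixed spaces and cohomology groups. It turns an irreducible module into a sum of Galois-conjugate irreducible modules.

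## 3. Modules for semisimple groups

The prime-order case of the next lemma uses the argument of [F1, Theorem 4.1(f)].

**Lemma 3.1.** *Let $L$ be quasisimple, $\bar L=L/Z(L)$, and $B_1\le B\le\operatorname{Aut}(L)$ with $(|B|,|L|)=1$. Let $W$ be an $\mathbb F[LB_1]$-module on which $L$ acts nontrivially and $Z(L)$ acts by scalars. For every linear character $\lambda$ of $B_1$, the group $C^*_{\bar L}(B)$ acts nontrivially on the projective space of the eigenspace $W_\lambda$. In particular, $\dim W_\lambda\ge2$.*

*Proof.* We may assume that $L$ is faithful on $W$ when $B_1=B$. We treat this case first, by induction on $|B|$. The case $B=1$ is clear.

Let $|B|$ be prime. Take $T\le\bar L$ and an inverting element $z$ from (S3), and lift $z$ to $C_L(B)$. The preimage $\hat T$ of $T$ is abelian, and $B$ centralizes the scalar group $Z(L)$. So $T_0=[\hat T,B]$ has order $t$ and is inverted by $z$.

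Let $\chi\ne1$ be a weight of $T_0$ on $W$. The $B$-orbits of $\chi$ and $\chi^{-1}$ are regular. They are distinct because $|B|$ is odd. The corresponding sums of weight spaces are independent, nonzero, free $\mathbb FB$-modules interchanged by $z$. Each meets $W_\lambda$ nontrivially, so $z$ is not scalar on $W_\lambda$.

Let $|B|$ be composite. Tensoring with $\lambda^{-1}$, assume $\lambda=1$. Take $R<B$ of prime order. By (S1), $C_L(R)^\infty$ is quasisimple, and by the prime case it acts nontrivially on $C_W(R)$. Apply induction to this module and the operator group $B/R$.

Finally, let $B_1<B$. By the case already proved, the simple group $C_{\bar L}(B_1)$ acts faithfully on the projective space of $W_\lambda$. It contains $C^*_{\bar L}(B)\neq1$. ∎

**Proposition 3.2.** *Let $A$ act coprimely on a semisimple group $E$, and let $V$ be an irreducible $EA$-module with $[V,E]\ne0$.*

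* (a) *If $C_A(L)=1$ for every component $L$, then $V$ contains the direct sum of two regular $A$-modules.*
* (b) *If $C_V(A)=0$, then $H^1(EA,V)=H^2(EA,V)=0$, and each component $L$ centralizes $C_V(C_A(L))$.*
* (c) *Let $P\le C_E(A)$, and suppose that its projection to each simple factor $\bar L$ of $E/Z(E)$ contains $C^*_{\bar L}(N_A(\bar L))$. If $P$ centralizes $C_V(A)$, then $C_V(A)=0$.*

*Proof.* Work over $\mathbb F$. Let $V_1$ be a homogeneous component for $E$, with stabilizer $S\le A$. Then $V$ is induced from the irreducible $ES$-module $V_1$, and $C_V(A)\cong C_{V_1}(S)$ as $C_E(A)$-modules.

Let $L_1,\dots,L_n$ be the components acting nontrivially on $V_1$. Let $E_1$ be their product, let $E_0$ be the product of the other components, and put $S_0=C_S(E_1)$. The submodule $C_{V_1}(S_0)$ is $0$ or $V_1$.

**Case 1: $C_{V_1}(S_0)=V_1$.** We show that $V_1$ contains two copies of $\mathbb F[S/S_0]$, and that any $P$ as in (c) acts nontrivially on $C_{V_1}(S)$. For this purpose we may replace $E$ by the direct product of its components.

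Write an irreducible $E$-constituent of $V_1$ as $U=W_1\otimes\dots\otimes W_n$. Let $B_i$ be the cyclic group induced by $N_S(L_i)$ on $L_i$. For one index $i$ in each $S$-orbit, extend $W_i$ to $L_iB_i$, regard it as an $EN_S(L_i)$-module, and induce it to $ES$. This defines an action of $ES$ on $\bigoplus W_i$, and hence on $U$. Then $V_1\cong U\otimes M$ for the $S/S_0$-module $M=\operatorname{Hom}_E(U,V_1)$.

By Lemma 3.1, $W_i$ contains two regular $B_i$-orbits $\mathcal X_i,\mathcal Y_i$ whose disjoint union is linearly independent. Choose these $S$-equivariantly. By Gluck's theorem there is $\Gamma\subseteq\{1,\dots,n\}$ whose stabilizer in $S$ fixes every index. Choose $u=\bigotimes u_i$ with $u_i\in\mathcal X_i$ for $i\in\Gamma$, and $u_i\in\mathcal Y_i$ otherwise. The $S$-orbit of $u$ is linearly independent, and the stabilizer of $u$ is $S_0$. So this orbit spans a module $R\cong\mathbb F[S/S_0]$.

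Let $\Delta$ be the $S$-orbit of the index $1$. Since $|\Delta|$ is odd,
$$\delta=|\Delta\cap\Gamma|-|\Delta\setminus\Gamma|\ne0.$$
The complement of $\Gamma$ therefore gives a second regular module $R'$, independent of $R$. Now $(R\oplus R')\otimes M$ is a free $S/S_0$-module of rank at least two.

Let $\mathcal G$ be the centralizer of $S$ in $\prod GL(W_i)$. It is the direct product of the groups $GL(W_{i,\lambda})$, where $i$ runs over orbit representatives and $\lambda$ over the characters of $B_i$. It acts on $C_{U\otimes M}(S)$, with kernel $\mathcal K$ say, and $P$ acts through $\mathcal G$.

Suppose that $P$ acts trivially. By Lemma 3.1, for each $\lambda$ some element of $\mathcal K$ has a nonscalar $(1,\lambda)$-coordinate. Taking commutators shows that $\mathcal K\cap GL(W_{1,\lambda})$ is a noncentral normal subgroup of $GL(W_{1,\lambda})$. It therefore contains $SL(W_{1,\lambda})$.

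Consequently, for each $c\in\mathbb F^\times$, the group $\mathcal K$ contains the element supported on $\Delta$ that acts on $W_1$ as $c$ on $\langle\mathcal X_1\rangle$, as $c^{-1}$ on $\langle\mathcal Y_1\rangle$, and trivially on a $B_1$-invariant complement. This element acts as $c^\delta$ on the nonzero space $C_{R\otimes M}(S)$. Choosing $c^\delta\ne1$ gives a contradiction.

**Case 2: $C_{V_1}(S_0)=0$.** Then $C_V(A)=0$. If $L=L_i$, then $S_0\le C_A(L)$, so every vector in $C_V(C_A(L))$ has zero $V_1$-coordinate. The same holds for every homogeneous component on which $L$ is nontrivial. Thus each component $L$ centralizes $C_V(C_A(L))$.

We have $H^1(E_0,V_1)=0$, because $E_0$ is perfect and acts trivially. Also, $H^2(E_0,V_1)=H^2(E_0,\mathbb F)\otimes V_1$ has no nonzero $E_1$-fixed vector. Shapiro's lemma and inflation–restriction give
$$H^i(EA,V)\cong H^i(ES,V_1)\cong H^i(ES/E_0,V_1)\qquad(i=1,2).$$
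These groups vanish, since the image of $S_0$ in $ES/E_0$ is a normal $p'$-subgroup with no nonzero fixed vector.

Case 2 occurs exactly when $C_V(A)=0$. Under the hypothesis of (a) we have $S_0=1$. All three assertions follow. ∎

## 4. Modules for perfect groups

We use Clifford theory in the manner of Hall–Higman and Shult.

**Lemma 4.1.** *Let $D$ act coprimely on $X$. Suppose that $XD$ permutes the summands of a module $V=\bigoplus_{\omega\in\Omega}V_\omega$, with $X$ transitive. If $B\le D$ fixes $\omega$ and $\omega'$, then $V_\omega\cong V_{\omega'}$ as $B$-modules. If $D$ fixes $\omega_0$, then $V\cong\mathbb F[\Omega]\otimes V_{\omega_0}$ as $D$-modules.*

*Proof.* The first assertion follows from (C2). Hence both sides of the second are the sum of the modules $\operatorname{Ind}_{D_\omega}^DV_{\omega_0}$, taken over $D$-orbit representatives $\omega$. ∎

### Symplectic modules

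We recall some standard facts; compare [I]. Let $Q$ be a $q$-group, $q\ne p$, with $Z(Q)$ cyclic and $W=Q/Z(Q)$ elementary abelian. Commutation defines a nondegenerate symplectic form on $W$. Let a $q'$-group $T$ act on $Q$ and centralize $Z(Q)$. Let $V$ be an $\mathbb F[QT]$-module on which $Z(Q)$ acts faithfully by scalars. Let $W_1\neq0$ be a nondegenerate $T$-submodule of $W$, with preimage $Q_1$.

**(W1)** The restriction of $V$ to $Q_1$ is homogeneous. Its irreducible constituent $U=U(W_1)$ has dimension $|W_1|^{1/2}$. By coprimality, $U$ extends to $Q_1\rtimes T/C_T(W_1)$. Hence $V\cong U\otimes V'$ as $T$-modules, for some $V'$.

**(W2)** $\operatorname{End}(U)\cong\mathbb F[W_1]$ as $T$-modules. Indeed, coset representatives of $Z(Q)$ in $Q_1$ form a basis, and by (C1) they can be chosen $T$-equivariantly. So the Brauer character $\theta$ of $U$ satisfies $|\theta(g)|^2=|C_{W_1}(g)|$.

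**(W3)** If $W_1$ has a $T$-invariant Lagrangian subspace $W_0$, then $U\cong\mathbb F[W_1/W_0]\otimes\nu$ for a one-dimensional $T$-module $\nu$. To see this, apply Lemma 4.1 to the weight spaces of the abelian preimage of $W_0$.

**(W4)** A minimal nondegenerate module $W_1$ for a $q'$-group of isometries either has an invariant Lagrangian or is irreducible. Suppose it is irreducible and the group has odd order. Then its endomorphism field has order $s^2$ for a power $s$ of $q$, the isometries in this field form a group of order $s+1$, and $|W_1|=s^{2m}$ with $m$ odd. This holds because nontrivial irreducible characters of a group of odd order are non-real and have odd degree.

**Lemma 4.2.** *Let $D$ act coprimely on a perfect group $X$ with $\operatorname{sol}(X)\ne Z(X)$. Let $V$ be an $\mathbb F[XD]$-module that is faithful and homogeneous for $X$. Choose $Q\le\operatorname{sol}(X)$ minimal subject to being normal in $XD$ and noncentral in $X$. Then $Q$ is a $q$-group with $q\ne p$, and one of the following holds.*

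* (I) *$Q$ is abelian and has more than one weight on $V$, and $X$ permutes these weights transitively.*
* (II) *$Z(Q)$ acts by scalars, $W=Q/Z(Q)$ is elementary abelian, and $[W,X]\ne0$.*

*Proof.* Every proper characteristic subgroup of $Q$ lies in $Z(X)$, which acts by scalars. Thus $Q$ is nilpotent, and by minimality it is a $q$-group. We have $q\neq p$ by complete reducibility. If $Q$ is abelian, Clifford's theorem gives (I). Otherwise $\Phi(Q)Z(Q)\le Z(X)$. If $[W,X]=0$, then $[Q,X,X]=1$, and so $[Q,X]=1$, a contradiction. ∎

The next result is a theorem of Hall–Higman–Shult type. For operators of prime order, compare [F4].

**Proposition 4.3.** *Let $D$ act coprimely on a layered group $X$, with $C_D(L)=1$ for every simple factor $L$ of $X/\operatorname{sol}(X)$. Then every $XD$-module $V$ with $[V,X]\ne0$ contains the direct sum of two regular $D$-modules. In particular, $C_V(D)\ne0$.*

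*Proof.* We use induction on $|XD|$, for all admissible characteristics at once. The case $D=1$ is clear, so let $n=|D|\ge3$. The hypothesis passes to subgroups of $D$ and to $D$-invariant quotients of $X$. We may therefore assume that $V$ is irreducible over $\mathbb F$ and faithful for $X$. Induction of modules takes regular modules to regular modules, so we may also assume that $V$ is homogeneous for $X$.

If $\operatorname{sol}(X)=Z(X)$, apply Proposition 3.2(a). Otherwise apply Lemma 4.2.

In case (I), let $\Omega$ be the set of weights. By induction applied to $X/Q$, the module $\mathbb F[\Omega]$ contains two regular modules. By Lemma 4.1, so does $V$.

In case (II), induction shows that $W$ contains two regular modules. Hence $|W|\ge2^{2n}$, and $\dim[W,d]\ge4n/3$ for $1\ne d\in D$. By (W2), the character $\theta$ of $D$ on $U(W)$ satisfies $|\theta(d)|\le2^{-2n/3}\theta(1)$. Since $(n-1)2^{-2n/3}\le1/2$, every $\mu\in\operatorname{Irr}(D)$ satisfies
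$$\langle\theta,\mu\rangle\ \ge\ \frac{\mu(1)\theta(1)}{2n}\ \ge\ \mu(1)\frac{2^{n-1}}n .$$
For $n\ge5$ this gives $\langle\theta,\mu\rangle\ge2\mu(1)$. For $n=3$ the same follows by integrality. Now apply (W1). ∎

**Proposition 4.4.** *Let $D$ act coprimely on a perfect group $X=J\operatorname{sol}(X)$, where $J\le C_X(D)$ is perfect. Let $V$ be an $XD$-module that is completely reducible for $X$, with $C_V(X)=0$. If $J$ centralizes $C_V(D)$, then $C_V(D)=0$.*

*Proof.* Note that $X=\langle J^X\rangle$. Take a counterexample over $\mathbb F$, in any admissible characteristic, with $|XD|$ minimal. By passing to a homogeneous component and its stabilizer, we may assume that $V$ is homogeneous and faithful for $X$. If $\operatorname{sol}(X)=Z(X)$, then $X=J$ and the conclusion holds. So Lemma 4.2 applies.

**Case (I).** By merging weight spaces, write $V=\bigoplus_{\omega\in\Omega}V_\omega$, where $|\Omega|>1$, $XD$ is primitive on $\Omega$, $X$ is transitive, and $Q$ acts trivially. Call $\omega$ *good* if $C_{V_\omega}(D_\omega)\ne0$. Good points exist, since $C_V(D)\ne0$.

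If $\omega$ is good, then its $D$-orbit is the support of a vector in $C_V(D)$. So $J$ preserves this orbit, and by (C3), $J$ fixes $\omega$. As $J$ acts nontrivially on $\Omega$, not every point is good. Lemma 4.1 now gives two facts:

* no $D$-fixed point is good;
* a point with the same stabilizer in $D$ as a good point is itself good.

Since $J$ is intransitive, $\operatorname{sol}(X)$ acts nontrivially on $\Omega$. Hence $\Omega$ is an affine space whose translation group $W$ is an irreducible $XD$-module in some characteristic $r$ dividing $|X|$. As $X$ is perfect, it acts nontrivially on $W$.

Fix a good point $\omega$, and take the barycentre of its $D$-orbit as origin. Then $J\times D$ acts linearly on $\Omega=W$, and $\omega\ne0$. Put $B=D_\omega$, so that $C_W(B)\ne0$. By minimality, applied to $X/Q$, $B$ and $W$, the group $J$ acts nontrivially on $C_W(B)$. Since $J$ is perfect, some $r'$-element $j\in J$ does so too.

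Choose $0\ne u\in[C_W(B),j]$. The decomposition $W=C_W(j)\oplus[W,j]$ is $D$-invariant, and $\omega\in C_W(j)$. Therefore $D_{\omega+u}=D_\omega\cap D_u=B$. So $\omega+u$ is good. But it is not fixed by $j$, a contradiction.

**Case (II).** The perfect group $J$ acts nontrivially on $W=Q/Z(Q)$. By Burnside's two-prime theorem, there are a prime $t\notin\{2,q\}$ and a $t$-element $j\in J$ acting on $W$ with order $t$. Put $T=D\times\langle j\rangle$. Let $W_1$ be a minimal nondegenerate $T$-submodule of $[W,j]$, and write $V\cong U\otimes V'$ as in (W1). Then
$$C_V(D)\cong\bigoplus_{\mu\in\operatorname{Irr}(D)}\operatorname{Hom}_D(\mu,U)\otimes\operatorname{Hom}_D(\mu^*,V').$$
Since $j$ is trivial on this nonzero space, it is scalar on some nonzero $D$-isotypic component $U_\mu$ of $U$.

Suppose that $W_1$ has an invariant Lagrangian $W_0$. By (C3), $j$ moves every nonzero $D$-orbit $O$ on $W_1/W_0$. Every $D$-constituent of $\mathbb F[W_1/W_0]$ occurs in some such $\mathbb F[O]$. By (W3), $j$ is not scalar on $U_\mu$, a contradiction.

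So $W_1$ is irreducible. By (W4), $t$ divides $s+1$, and $\dim U=s^m\equiv-1\pmod t$. We finish by showing that $\dim U\equiv1\pmod t$.

Suppose $t=p$. Regard $U$ as a module for the cyclic group of order $t$ induced by $j$. It has a trivial direct summand, inside $U_\mu$. So $U$ is a direct summand of $U\otimes U^*$, which by (W2) is the sum of $\mathbb F$ and a free module. By the Krull–Schmidt theorem, $U$ is also the sum of $\mathbb F$ and a free module.

Suppose $t\ne p$. By (W2), the class function $f(d)=\theta(dj)$ on $D$ has absolute value $1$ everywhere, and so has norm $1$. Its coefficient at $\mu$ is a positive integer times a $t$th root of unity $\zeta$. Hence $f=\zeta\mu$ and $\mu(1)=1$, so $\theta(j)=\zeta$. Reducing modulo the prime above $t$ in the ring of $t$th cyclotomic integers gives $\theta(1)\equiv1\pmod t$. ∎

## 5. Groups with trivial solvable radical

**Lemma 5.1.** *Let $L$ and $B$ be as in Section 2. Let $H\ne1$ be a layered $BC_L(B)$-invariant subgroup of $L$. Suppose that $B_H=C_B(H/\operatorname{sol}(H))$ centralizes $H$. Then $H=C_L(B_H)'$, and $H$ is simple.*

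*Proof.* Use induction on $|B|$, and put $C=C_L(B)$. If $B_H=B$, then $H\trianglelefteq C$ and (S1) applies. If $1<B_H<B$, apply induction in the simple group $C_L(B_H)$.

So assume $B_H=1\ne B$. We must show that $H=L$. If $|B|$ is prime, then $HC=L$ by (S2), so $H$ is normal in $L$ and we are done. Let $|B|$ be composite.

Suppose that $B$ moves a simple factor of $\bar H=H/\operatorname{sol}(H)$. Let $B_0$ be a maximal subgroup of $B$ containing the stabilizer of that factor. By (C4), $C_{\bar H}(B_0)$ is a direct product of nontrivial factors, one of which is moved by $B$. So $M=C_H(B_0)$ is not simple and is not centralized by $B$. It follows that $C<MC<C_L(B_0)$. By (S1) and (S2), $L$ is of the form $L_2(2^f)$ or $Sz(2^f)$. All nonsolvable subgroups of these groups are simple, by the subgroup lists of Dickson and Suzuki. This is a contradiction.

Thus $B$ normalizes each simple factor $\bar K$ of $\bar H$. Take $R<B$ of prime order. The group $H^*=C_H(R)^\infty$ is layered and $BC$-invariant. By (S1), the kernel of $B$ on $H^*/\operatorname{sol}(H^*)$ is
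$$\bigcap_{\bar K}RC_B(\bar K)=R\bigcap_{\bar K}C_B(\bar K)=R.$$
Here we use that the subgroup lattice of a cyclic group is distributive. In particular $H^*\ne1$, and induction gives $H^*=C_L(R)$. So $H>C_L(R)$, and (S2) gives $H=L$. ∎

**Proposition 5.2.** *Let $\operatorname{sol}(G)=1$, and let $H$ be a layered $AC$-invariant subgroup. Assume that $H$ is semisimple, or that $D_K=1$ for all sol-components $K$ of $H$.*

* (a) *$H$ is semisimple, and each component $K$ of $H$ is a component of $C_G(C_A(K))$.*
* (b) *Each $A$-component $H^*$ of $H$ lies in an $A$-component of $G$. The projection of $C_{H^*}(A)$ to each simple factor $L$ of the latter contains $C_L^*(N_A(L))$.*

*Proof.* Write $E=E(G)=L_1\times\dots\times L_n$ and $A_i=N_A(L_i)$. For a set $\Delta$ of indices, put $L_\Delta=\prod_{i\in\Delta}L_i$.

*Step 1: $H\le E$.* Let $H_0$ be the product of the sol-components of $H$ not contained in $E$. Then $H_0\cap E$ is solvable and contains $[C_E(A),H_0]$. If $H_0$ normalizes every $L_i$, then it induces inner automorphisms on each, by (S1). Then $H_0\le EC_G(E)=E$, as required.

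Otherwise $H_0$ acts nontrivially on some $H_0A$-orbit $\Omega$ of indices. By (C3), it stabilizes no $A$-orbit $O\subseteq\Omega$. Given such an $O$, choose $h\in H_0$ and $i\in O\setminus O^h$. For $c\in C_{L_O}(A)$, the $i$th coordinate of $[c,h]$ is $c_i^{-1}$. So the projection of $H_0\cap E$ to $L_i$ contains the nonabelian group $C_{L_i}(A_i)$. If $H$ is semisimple, this is impossible, because $H_0\cap E\le Z(H_0)$.

Under the other hypothesis, we conclude that $C_{L_i}(A_i)$ is solvable for all $i\in\Omega$. Say $1\in\Omega$. By the description of $\operatorname{Out}(L_1)$ in (S1), some linear character of $\operatorname{Aut}(L_1)$ is nontrivial on every nontrivial coprime automorphism. Pull it back to $N_{H_0A}(L_1)$ and induce to $H_0A$. Each $A_i$ acts nontrivially on the $i$th line of the induced module, so $A$ has no nonzero fixed vector. Since $H_0$ acts nontrivially, this contradicts Proposition 4.3.

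*Step 2: the projections.* Let $H_i$ be the projection of $H$ to $L_i$. It is $A_iC_{L_i}(A_i)$-invariant by (C4). If $H_i\ne1$, then either $H_i$ is semisimple or $A_i$ is faithful on $H_i/\operatorname{sol}(H_i)$. By Lemma 5.1, $H_i$ is simple and
$$H_i=C_{L_i}(B_i)',\qquad\text{where }B_i=C_{A_i}(H_i).$$

Put $P=\prod H_i$. As a subdirect product of simple groups, $H$ is self-normalizing in $P$, and it is a direct product of full diagonal subgroups of disjoint subproducts $P_\Delta$ [F1, Lemmas 5.3 and 5.4]. In particular, $H$ is semisimple and $C_P(A)=C_H(A)$.

*Step 3: the diagonals.* Let $K$ be a component of $H$, with support $\Delta$. Say $1\in\Delta$, and put $S=N_A(K)$, so that $S\ge A_1$. Projecting the equality $C_P(A)=C_H(A)$ to $P_\Delta$ gives $C_{P_\Delta}(S)=C_K(S)$.

Every nonidentity element of $K$ has support $\Delta$. On the other hand, every $S$-orbit in $\Delta$ is the support of an element of $C_{P_\Delta}(S)$. So $S$ is transitive on $\Delta$, and (C4) gives
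$$|C_K(S)|=|C_{H_1}(A_1)|=|C_K(A_1)|.$$
By (S1), $S$ and $A_1$ induce the same group of automorphisms on $K$. Hence $B=C_A(K)$ is transitive on $\Delta$, and $B\cap A_1=B_1$.

By (C4), $K=C_{L_\Delta}(B)'$, which is subnormal in $C_G(B)$. This proves (a). For (b), $\Delta$ lies in a single $A$-orbit, and $C_{\langle K^A\rangle}(A)$ projects onto $C_{H_1}(A_1)$. This group contains $C^*_{L_1}(A_1)$ by Step 2 and (S1). ∎

## 6. Rigid groups

In this section $A$ acts coprimely on $X$.

**Lemma 6.1.** *If $X$ is rigid and $X/\operatorname{sol}(X)$ is semisimple, then $X$ has a unique maximal $A$-invariant semisimple subgroup $J$, and $X=J\operatorname{sol}(X)$.*

*Proof.* Use induction on $|X|$. We may assume $\operatorname{sol}(X)\ne1$. Let $V\le\operatorname{sol}(X)$ be minimal normal in $XA$, and let $Y/V$ be the subgroup that the lemma provides for $X/V$. Every $A$-invariant semisimple subgroup of $X$ lies in $Y$. If $V\le Z(X)$, take $J=Y'$.

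Otherwise $C_V(A)=1$, and so $Y$ is rigid. By induction we may assume that $Y=X$. Proposition 3.2(b) gives a complement to $V$ in $XA$. By the Schur–Zassenhaus theorem in $VA$, we may choose it to contain $A$. So $V$ has an $A$-invariant complement $J$ in $X$.

Let $H$ be $A$-invariant and semisimple, and put $V_0=H\cap V\le Z(H)$. First cohomology vanishes on each $(H/V_0)A$-composition factor of $V/V_0$. This follows from Proposition 3.2(b) if $H$ acts nontrivially on the factor, and from perfectness of $H$ otherwise.

Hence the complements $HA/V_0$ and $(J\cap HV)V_0A/V_0$ to $V/V_0$ in $HVA/V_0$ are conjugate by some $v\in V/V_0$. Both contain $A$, so $v$ centralizes $A$, and therefore $v=1$. Thus $H=(J\cap HV)V_0$, and $H=H'\le J$. ∎

**Lemma 6.2.** *Let $X$ be layered, and let $H$ be an $A$-invariant semisimple subgroup that centralizes $C_{\operatorname{sol}(X)}(A)$. Suppose that the projection of $C_H(A)$ to each simple factor $L$ of $X/\operatorname{sol}(X)$ contains $C^*_L(N_A(L))$. Then $X$ is rigid.*

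*Proof.* We may assume $\operatorname{sol}(X)\neq1$. Let $V\le\operatorname{sol}(X)$ be minimal normal in $XA$. By induction, $X/V$ is rigid. It remains to show that $C_V(A)=0$ when $C_V(X)=0$.

Let $E\le X/V$ be the subgroup given by Lemma 6.1. It contains the image of $H$. By Proposition 3.2(c), each $EA$-composition factor of $V$ is either centralized by $E$ or has no nonzero $A$-fixed vector. By Proposition 3.2(b), each component $J$ of $E$ therefore centralizes $C_V(D)$, where $D=C_A(J)$.

Let $Y$ be the sol-component of $X/V$ containing $J$. It is normal in $X/V$, so $V$ is completely reducible for $Y$. Proposition 4.4, applied to $[V,Y]$, gives
$$C_V(A)\le C_V(D)\le C_V(Y).$$
These subgroups $Y$ generate $X/V$, so $C_V(A)=0$. ∎

## 7. The height bound

**Proposition 7.1.** *Let $D$ act coprimely on a perfect $D$-rigid group $X=J\operatorname{sol}(X)$, where $J\le C_X(D)$ is quasisimple. Then $X=JF_{2\ell(D)+1}(X)$. If $D$ is abelian, then $X=JF_{\ell(D)}(X)$.*

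The abelian case follows the strategy of Shult and Berger for fixed-point-free actions, and needs two lemmas. The first is a form of an observation of Hartley and Turull. Both use the fact that a faithful coprime abelian linear group has a regular orbit: take the sum of one nonzero vector from each irreducible summand.

**Lemma 7.2.** *Let an abelian group $S$ act coprimely on $X$, with $[X,S]$ solvable. Let $XS$ act on $\Omega$, with $X$ transitive. Then every linear character of $S/C_S(\Omega)$ occurs in $\mathbb F[\Omega]$.*

*Proof.* Use induction on $|\Omega|$. Suppose that $\Sigma$ is a nontrivial block system, and let $\Delta$ be an $S$-invariant block. By Lemma 4.1, $\mathbb F[\Omega]\cong\mathbb F[\Sigma]\otimes\mathbb F[\Delta]$. In particular $C_S(\Omega)=C_S(\Sigma)\cap C_S(\Delta)$, and induction applies.

Suppose that the action is primitive. If $[X,S]$ acts trivially, then so does $S$, since it has a fixed point. Otherwise the action is affine. Then $S$ acts linearly about a fixed point, so $S/C_S(\Omega)$ has a regular orbit. ∎

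**Lemma 7.3.** *In the setting of (W1), let $T=S$ be an abelian $p'$-group of odd order. Let $P$ be an $S$-invariant abelian group of isometries of $W$, of order coprime to $2|S|$. Let $W_1$ be a minimal nondegenerate $PS$-submodule. Assume that $P=1$ if $q$ is odd, and that $[W_1,P]\ne0$ if $q=2$. Then every linear character of $S/C_S(W_1)$ occurs in $U(W_1)$.*

*Proof.* Replace $P$ and $S$ by their images on $W_1$. If there is an invariant Lagrangian $W_0$, then $S$ is faithful on $W_1/W_0$. So it has a regular orbit there, and (W3) applies.

Otherwise use the notation of (W4). The group $S_0=C_S(P)$ is central in $PS$, so its order divides $s+1$. By Clifford's theorem, an absolutely irreducible constituent of $W_1$ is induced from a linear character of $PS_0$. So $m=|S:S_0|$. It suffices to prove that
$$\sum_{1\neq d\in S}|\theta(d)|<\theta(1)=s^m.$$

If $m=1$, then $|PS|$ divides $s+1$. Since $P\ne1$ or $s+1$ is even, we have $|S|\le s$. By (W2) the sum equals $|S|-1$, which is less than $s$.

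If $m\ge3$, then $q=2$. Nonidentity elements of $S_0$ fix no nonzero vector. The other elements of $S$ permute the $m$ weight lines of $P$ in cycles of length at least $3$. By (W2), the sum is at most
$$(m(s+1)-1)\,s^{\lfloor m/3\rfloor}.$$
For odd $m\ge3$ and $s$ a power of $2$, this is less than $s^m$ unless $(m,s)=(3,2)$. In that case $PS$ lies in the $\{2,3\}$-group $GU_3(2)$, and $3$ divides $|S|$. This forces $P=1$, a contradiction. ∎

*Proof of Proposition 7.1.* Put $N=\operatorname{sol}(X)$. By rigidity, a chief series of $XD$ intersects $C_N(D)$ in a central series. So $C_N(D)$ is nilpotent, and Turull's theorem gives the first assertion.

Let $D$ be abelian. Put $M_0=X$ and $M_1=[N,X]$. For $i\ge1$, let $M_{i+1}$ be the nilpotent residual of $M_i$. Then $X=JM_1$, and $[M_{i+1},M_i]=M_{i+1}$ for all $i\geq0$.

**Claim.** *If $V$ is a chief factor of $XD$ in $N$ and $[V,M_k]\ne0$, then $\ell(D/C_D(V))\ge k+1$.*

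The claim implies that $M_{\ell(D)}$ centralizes all these chief factors. Then $M_{\ell(D)+1}=1$, and so $M_1\le F_{\ell(D)}(X)$, as required.

We prove the claim by induction on the order of $\bar X=X/C_X(V)$. Take $k$ maximal with $[V,M_k]\ne0$. If $k=0$, the claim follows from rigidity. Let $k\ge1$. Then $\bar M_k$ is nilpotent. Put $M=\bar M_{k-1}$.

*Reduction.* Choose $Q\le\bar M_k$ minimal subject to $1\ne Q=[Q,M]\trianglelefteq\bar XD$. Then $Q$ is a $q$-group, with $q$ different from the characteristic of $V$, and $Q\le M^*:=O^q(M)$. Let $W=Q/Q_0$ be a chief factor of $\bar XD$. By minimality $[Q_0,M,\dots,M]=1$, so $M^*$ centralizes $Q_0$. In particular $Q_0\le Z(Q)$. Since $[W,M]=W$, the group $M^*$ is nontrivial on $W$.

By induction, $\ell(D/C_D(W))\ge k$. Also $C_D(V)\le C_D(W)$. So it suffices to rule out equality here. Suppose that equality holds, and factor out this subgroup, so that $D$ is faithful on $W$. We show that $C_V(D)\ne0$, contrary to rigidity.

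*A tensor decomposition.* Let $\Omega$ be an $X$-orbit of homogeneous components of $Q$ on $V\otimes\mathbb F$. Let $V_1$ be their sum, let $S$ be the stabilizer of $\Omega$ in $D$, and let $V_0\in\Omega$ be $S$-invariant. By Lemma 4.1, $V_1\cong\mathbb F[\Omega]\otimes V_0$ as $S$-modules.

Let $Q^\flat$ be the image of $Q$ on $V_0$, and put $W^\flat=Q^\flat/Z(Q^\flat)$. The group $Q_0$ acts on $V_0$ by a linear character $\lambda$, and $W^\flat$ is the quotient of $W$ by the radical of the form $\lambda([x,y])$. So $M^*S$ acts on $W^\flat$ by isometries.

Put $S_1=C_S(\Omega)$ and $S_2=C_S(W^\flat)$. If $d\in S_1\cap S_2$, then $[Q,d]$ is trivial on $V_0$. This subgroup is normalized by $D$ and by $C_X(d)$, and the latter is transitive on $\Omega$ by (C2). So $[Q,d]$ is trivial on a nonzero $XD$-submodule of $V\otimes\mathbb F$. As $V$ is irreducible, $[Q,d]=1$, and so $d=1$. Thus $S_1\cap S_2=1$.

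*The characters of $S$ on $V_0$.* Let $W'$ be an irreducible $S$-submodule of $W^\flat$. Choose a group $P$ of isometries as follows.

* If $q$ is odd, take $P=1$.
* If $q=2$ and $k\ge2$, take a minimal normal subgroup of the image of $XD$ on $W$ that lies in the solvable image of $M^*$. It is abelian of odd order, and $[W^\flat,P]=W^\flat$.
* If $q=2$ and $k=1$, then $M^*=\bar X$ and $M_1$ centralizes $W$. So $C_{W^\flat}(J)=0$. Let $P$ be generated by an element of odd order in $J$ that is nontrivial on the $S$-isotypic component containing $W'$.

Decompose $W^\flat$ (for odd $q$) or $[W^\flat,P]$ (for $q=2$) as an orthogonal sum of minimal nondegenerate $PS$-modules. Some summand $W_1$ contains a copy of $W'$. By Lemma 7.3 and (W1), the set of linear characters of $S$ occurring in $V_0$ is closed under multiplication by $\operatorname{Irr}(S/C_S(W'))$. As $W'$ varies, these groups generate $\operatorname{Irr}(S/S_2)$.

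By Lemma 7.2, the characters occurring in $V_1$ therefore include a coset of
$$\operatorname{Irr}(S/S_1)\operatorname{Irr}(S/S_2)=\operatorname{Irr}(S).$$
So $C_{V_1}(S)\ne0$, and hence $C_V(D)\ne0$. ∎

## 8. Proofs of the main results

Put $N=\operatorname{sol}(G)$.

**Parts (1) and (2).** Let $R$ be the product of the rigid $(A,\mathrm{sol})$-components of $G$. It is layered and $AC$-invariant.

The group $R$ is rigid. Indeed, let $V$ be a chief factor of $RA$ in $\operatorname{sol}(R)$ on which one of the factors $X$ acts nontrivially. Then $V=[V,X]$ is isomorphic to a section of $\operatorname{sol}(X)$, and $V$ has no trivial $X$-constituent. Hence $C_V(A)=0$.

Let $\Lambda\le R$ and $\Lambda_X\le X$ be the subgroups given by Lemma 6.1. By uniqueness, $\Lambda$ is $AC$-invariant and contains each $\Lambda_X$. Since $\Lambda/Z(\Lambda)\cong R/\operatorname{sol}(R)$, each sol-component of $R$ contains exactly one component of $\Lambda$, and every component of $\Lambda$ arises in this way. So $\Lambda$ is the central product of the $\Lambda_X$.

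Let $H$ be any $AC$-invariant semisimple subgroup. Then $[C_N(A),H]\le H\cap N\le Z(H)$, so
$$[C_N(A),H]=1.\tag{$*$}$$
By Proposition 5.2 in $G/N$, each $A$-component of $H$ lies in $(XN)^\infty=X$ for some $(A,\mathrm{sol})$-component $X$. By Proposition 5.2(b), $(*)$ and Lemma 6.2, this $X$ is rigid. Hence $H\le\Lambda$.

**Part (3).** Let $H$ be the layer of the given $AC$-invariant subgroup. We have just shown that $K\le\Lambda_X$ for a rigid $X$. This $X$ is unique, because distinct $(A,\mathrm{sol})$-components have solvable intersection.

Put $B=C_A(K)$. This is also the centralizer in $A$ of the image of $K$ in $G/N$. By Proposition 5.2(a), $KC_N(B)$ is subnormal in $C_G(B)$.

Refine the derived series of $N$ to an $HA$-invariant series with irreducible factors. By $(*)$, each factor $V$ is centralized by $H$ or has $C_V(A)=0$. By Proposition 3.2(b), $K$ centralizes each $C_V(B)$. Hence $K$ centralizes $C_N(B)$, and so $K$ is subnormal in $C_G(B)$.

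**Part (4).** We may assume that the given subgroup $H$ contains $C_G(A)$. Let $H_1$ be the product of all sol-components $K_1$ of $H$ with $D_{K_1}=1$. It is $AC$-invariant. By Proposition 5.2(a) in $G/N$, the group $X=(KN)^\infty$ is a sol-component of $G$ containing $K$.

We show by induction that $X\le KN^{(i)}$ for all $i$, which gives $X=K$. The group $Q_i=H\cap N^{(i)}$ lies in $\operatorname{sol}(H)$, so it normalizes $K$. The group $A$ has no nontrivial fixed point on $N^{(i)}/Q_iN^{(i+1)}$. By Proposition 4.3, $H_1$ centralizes this quotient. Thus
$$KN^{(i+1)}\trianglelefteq KQ_iN^{(i+1)}\trianglelefteq KN^{(i)},$$
with abelian quotients. Since $X$ is perfect, the inductive step follows.

**Part (5).** Let $J$ be the component of $\Lambda$ in $Y$. Then $Y=J\operatorname{sol}(Y)$ and $C_A(J)=D$. By (3), $J$ is a component of $C_G(D)$, so it centralizes $C_N(D)$. Hence $J=C_Y(D)^\infty$. By Proposition 4.4, $Y$ is $D$-rigid. Now apply Proposition 7.1.

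**Part (6).** Put $Z=\langle Y_1^D\rangle$. Then $[Y,Z]\le\operatorname{sol}(Y)$. Suppose that $[Y,Z]\ne1$, and let $V$ be a quotient of $[Y,Z]$ that is a chief factor of $YZD$. By the Three Subgroups Lemma, both $Y$ and $Z$ act nontrivially on $V$. Since $Y$ is $D$-rigid, $C_V(D)=0$. This contradicts Proposition 4.3 applied to $Z$ and $D$. ∎

**Proof of Corollary 2.** If the two $A$-components lie in different $(A,\mathrm{sol})$-components, they commute by (2) and (3). Suppose that they lie in the same one, $X$. By Proposition 5.2(b), their projections to a simple factor $L$ of $X/\operatorname{sol}(X)$ both contain the nonabelian group $C^*_L(N_A(L))$. So they do not commute. ∎

## 9. The prime-order case and sharpness

**Recovering Flavell's theorem.** In its setting, apply Theorem 1 with the operator group $\langle a\rangle$.

* By (3), a component $K_1$ of $K$ lies in a rigid $(\langle a\rangle,\mathrm{sol})$-component $X_1$. Taking $\widetilde K=\langle X_1^A\rangle$ gives (a).
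* If $[K,a]=1$, then $K_1$ is a component of $C_G(a)$. By (C4) and (S1), $C_{X_1}(a)$ has only one nonabelian composition factor. This gives (b).
* If $[K,a]\ne1$, then $C_{\langle a\rangle}(K_1)=1$, because $A$ is abelian. So (3) gives (c).
* If $E(\widetilde K)=1$, then (5) forces $D_Y=\langle a\rangle$ and $Y=C_Y(a)^\infty F(Y)$ for each sol-component $Y$ of $\widetilde K$. With (b) and (c), this gives (d).
* Part (6) gives (e), and part (4) gives [F2, Theorem 7.5(a)].

**Sharpness of (5).** Let $D$ act coprimely on a solvable group $S$ with $C_S(D)=1$. Let $J$ be a nonabelian simple group of order coprime to $|D|$. Such a $J$ exists, for example, whenever $|D|$ is an odd prime power.

Let $A=D$ act on the regular wreath product $G=S\wr J$, acting coordinatewise on the base group and centralizing $J$. Then $C_G(D)=J$. By (3), the sol-component $Y=\langle J^G\rangle$ is rigid, and $D_Y=D$. Its solvable radical projects onto $S$. So $Y=JF_k(Y)$ forces $k\ge h(S)$.

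For abelian $D$ we can arrange $h(S)=\ell(D)$, by a standard construction. Take $R\le D$ of prime order, and by induction a suitable group $S_1$ for $D/R$. Choose a prime $p$ not dividing $|S_1D|$, and put
$$S=[\mathbb F_p[S_1D],R]\rtimes S_1.$$
The module here is faithful for $S_1$ and has no nonzero $R$-fixed vector. So $C_S(D)=1$ and $h(S)=h(S_1)+1$. Thus the bound $\ell(D)$ is attained. In particular, the conclusion $\widetilde K=KF(\widetilde K)$ fails for $AC$-invariant subgroups when $A$ is elementary abelian of rank two.

I do not claim that the bound $2\ell(D)+1$ for nonabelian $D$ is optimal. By the same example, improving it to $\ell(D)$ would prove the coprime Fitting height conjecture $h(S)\le\ell(D)$ for every $D$ admitting such a $J$. That conjecture is reported as open in [GE].
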